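\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\vote}{\operatorname{vote}}
\newcommand{\T}{\mathsf{t}}
\newcommand{\F}{\mathsf{f}}

\begin{document}

\title{Popular matchings with forbidden and forced elements:\\ a short proof of the dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching in a bipartite graph with strict preferences is popular if no other matching beats it in a vote among the nodes. Faenza, Powers, and Zhang determined the complexity of finding a popular matching with any fixed numbers of forced and forbidden nodes and edges. In particular, two forced edges make the problem NP-complete.

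We give a short proof of their classification. The reduction uses a path on four nodes for each variable and a cycle on four nodes for each clause, and we describe all popular matchings of the resulting instance. The analysis consists of one table of slacks and one exchange on five nodes, and uses no structure theory of popular matchings. The known inapproximability bounds for weighted popular matchings follow from the same instance.
\end{abstract}

\section{Introduction}

In the marriage model of Gale and Shapley~\cite{GS}, each node of a bipartite graph ranks its neighbors, and one looks for a \emph{stable} matching. Stability lets a single pair of nodes veto an outcome. G\"ardenfors~\cite{Gar} proposed a majority vote instead, which leads to \emph{popular} matchings. Stable matchings are popular matchings of minimum size. At the other extreme are the \emph{dominant} matchings, which have maximum size among popular matchings and can also be found efficiently~\cite{HK,Kav14}.

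Cseh and Kavitha~\cite{CK} used these two classes to find a popular matching through one given edge. Faenza, Powers, and Zhang~\cite{FPZ} proved that the problem is NP-complete for two edges, and classified all variants with fixed numbers of forced and forbidden elements. Their reduction has a gadget for each occurrence of a literal. The gadgets are chained along the clauses, and complementary literals are joined by consistency edges. One must then follow all alternating paths through this network, in order to apply the characterization of popularity of Huang and Kavitha~\cite{HK}.

Other reductions are known. Kavitha~\cite{Kav18} showed the weighted problem to be hard by means of dual certificates, called \emph{witnesses}. Faenza, Kavitha, Powers, and Zhang~\cite{FKPZ} derived the hardness of forced and forbidden elements from 1-in-3 SAT, using the structure theory of witnesses. The simplest earlier reduction that we know in this area is that of Cseh, Faenza, Kavitha, and Powers~\cite{CFKP}, which concerns stable matchings with or without certain augmenting paths. Like the related reduction of Schlotter and Cseh~\cite{SC}, it keeps the plan of literal gadgets, clause paths, and consistency edges.

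\smallskip

\noindent{\bf Our contribution.} We prove the full classification of~\cite{FPZ} by a reduction that does without this plan. The new observation is that a single $4$-cycle enforces a whole clause of the form
\[(p\to q)\vee(r\to s).\]
The cycle has two perfect matchings, and each of them enforces one of the two implications. All verifications take place at one clause, and no long alternating path is ever considered. The hardness proof uses neither the characterization of~\cite{HK} nor the fact that popular matchings always have witnesses. It also shows where the threshold of two elements comes from. Such clauses are satisfied by both constant assignments, so one prescribed value is harmless, while two opposite values give the power of 3-SAT.

Several ingredients are borrowed. Witnesses are due to Kavitha, Mestre, and Nasre~\cite{KMN}. Using their slacks to exclude edges from all popular matchings, and storing a bit in whether a witness is $0$ or $\pm1$ on a gadget, are ideas from~\cite{Kav18,FKPZ}. Cycles with cyclic preferences serve as switches in~\cite{CFKP,SC}, and our variable gadget is the standard example of an unstable popular matching~\cite{CK}. The satisfiability problem is the 2+2-SAT problem of Schaerf~\cite{Sch}. For the polynomial cases we rely, as~\cite{FPZ} does, on earlier algorithms.

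\smallskip

\noindent{\bf Organization of the paper.} Section~\ref{sec:problems} states the results and Section~\ref{sec:facts} collects the basic facts. The reduction is in Section~\ref{sec:reduction}. We deduce the classification in Section~\ref{sec:proof} and further hardness results in Section~\ref{sec:consequences}.

\section{Problems and main results}\label{sec:problems}

A \emph{preference system} is a simple connected bipartite graph $G=(A\cup B,E)$ in which every node strictly ranks its neighbors. For a matching $M$, let $V(M)$ be the set of nodes it covers and $M(u)$ the partner of $u$. If $u$ is exposed we set $M(u)=\varnothing$, an option that every node ranks last. Let $\phi(M,N)$ be the number of nodes $u$ that prefer $M(u)$ to $N(u)$. We call $M$ \emph{more popular} than $N$ if $\phi(M,N)>\phi(N,M)$, and \emph{popular} if no matching is more popular than $M$.

\begin{problem}[Forbidden and forced elements -- \texttt{pmffe}]
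{\bf Given:} A preference system, disjoint node sets $U^{in},U^{out}$, and disjoint edge sets $F^{in},F^{out}$ whose edges have no endpoint in $U^{in}\cup U^{out}$. {\bf Find:} A popular matching $M$ with
\[U^{in}\subseteq V(M),\qquad U^{out}\cap V(M)=\emptyset,\qquad F^{in}\subseteq M,\qquad F^{out}\cap M=\emptyset,\]
or report that there is none.
\end{problem}

\begin{problem}[Maximum and minimum weight -- \texttt{mwp} and \texttt{miwp}]
{\bf Given:} A preference system with nonnegative edge weights. {\bf Find:} A popular matching of maximum weight (\texttt{mwp}) or of minimum weight (\texttt{miwp}).
\end{problem}

The main theorem of~\cite{FPZ} is the following dichotomy.

\begin{theorem}\label{thm:main}
The problem \texttt{pmffe} is solvable in polynomial time when $U^{in}$ is the only nonempty set, when $U^{out}$ is the only nonempty set, and when the four sets have at most one element in total. For every other fixed choice of $|U^{in}|,|U^{out}|,|F^{in}|,|F^{out}|$, deciding whether a solution exists is NP-complete.
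\end{theorem}

We also recover its companion on weights.

\begin{theorem}\label{thm:weights}
Both \texttt{mwp} and \texttt{miwp} are NP-hard. Unless P=NP, no polynomial-time algorithm approximates \texttt{miwp} within any factor, or \texttt{mwp} within a factor better than $1/2$. The factor $1/2$ for \texttt{mwp} is attainable in polynomial time.
\end{theorem}

\section{Definitions and basic facts}\label{sec:facts}

Fix a matching $M$. If $v$ is a neighbor of $u$ or $v=\varnothing$, let $\vote_u(v)$ be $1$, $0$, or $-1$ according as $u$ ranks $v$ above, equal to, or below $M(u)$. Given numbers $\alpha(u)$ on the nodes with total sum $0$, put
\[\sigma_u(v)=\alpha(u)-\vote_u(v).\]
The \emph{slack of an edge} $uv$ is $\sigma_u(v)+\sigma_v(u)$. The \emph{slack of a node} $u$ is $\sigma_u(\varnothing)$, which equals $\alpha(u)+1$ if $u$ is covered and $\alpha(u)$ if $u$ is exposed. We call $\alpha$ a \emph{witness} for $M$ if no slack is negative. The next standard lemma~\cite{KMN,Kav18} is the only tool in the reduction.

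\begin{lemma}\label{lem:witness}
If $M$ has a witness, then $M$ is popular. Moreover, every popular matching avoids all edges of positive slack and covers all nodes of positive slack.
\end{lemma}

\begin{proof}
For every matching $N$, since $\alpha$ sums to $0$,
\[\phi(M,N)-\phi(N,M)=-\sum_u\vote_u(N(u))=\sum_u\sigma_u(N(u)).\]
The last sum is the total slack of the edges of $N$ and of the nodes exposed by $N$. It is nonnegative, so $M$ is popular. If $N$ is popular, the sum is also nonpositive, so all these slacks are $0$.
\end{proof}

The rest of this section serves only for the algorithmic statements. A matching is \emph{stable} if no two adjacent nodes prefer each other to their partners. It is \emph{dominant} if it is popular and more popular than every larger matching.

\begin{theorem}\label{thm:known}
Each of the following can be done in polynomial time in any preference system.
\begin{enumerate}[(i)]
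\item Find a stable matching~\cite{GS} and a dominant matching~\cite{HK,Kav14}; both always exist.
\item Find a popular matching containing a given edge, or report that there is none~\cite{CK}.
\item Test whether a given matching is popular~\cite{BIM,HK}.
\end{enumerate}
\end{theorem}

The following fact is due to~\cite{HK,HYKY}. We include a proof.

\begin{lemma}\label{lem:nodes}
A stable matching $S$ is popular. If $M$ is popular and $D$ is dominant, then $V(S)\subseteq V(M)\subseteq V(D)$.
\end{lemma}

\begin{proof}
The zero vector is a witness for $S$, and it gives slack $1$ to all nodes of $V(S)$. By Lemma~\ref{lem:witness}, $S$ is popular and $V(S)\subseteq V(M)$.

Suppose $v\in V(M)\setminus V(D)$. The component $P$ of $M\triangle D$ containing $v$ is a path that starts at $v$ with an edge of $M$. Each node of $P$ strictly prefers one of $M$ and $D$. This vote is tied, as otherwise $D\triangle P$ would be more popular than $D$, or $M\triangle P$ more popular than $M$. So $P$ has an even number of nodes, and its last edge is in $M$ too. Then $D\triangle P$ is larger than $D$ and ties with it, contradicting dominance.
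\end{proof}

\section{The reduction}\label{sec:reduction}

\subsection{From 3-SAT to pairs of implications}

From now on, a \emph{formula} is a conjunction of \emph{clauses} $(p\to q)\vee(r\to s)$, where $p,q,r,s$ are variables, not necessarily distinct. Once an assignment is fixed, we identify each variable with its value in $\{0,1\}$. Thus $p\to q$ is true exactly when $p\le q$.

\begin{lemma}[cf.~\cite{Sch}]\label{lem:sat}
Given a formula with two distinguished variables $\T$ and $\F$, it is NP-hard to decide whether it has a satisfying assignment with $\T=1$ and $\F=0$.
\end{lemma}

\begin{proof}
Take a 3-SAT instance, and treat the literals $x$ and $\bar x$ as separate variables. For each such pair, write the clauses
\[(\T\to x)\vee(\T\to\bar x)\qquad\text{and}\qquad(x\to\F)\vee(\bar x\to\F).\]
When $\T=1$ and $\F=0$, they say that exactly one of $x,\bar x$ is true. Each original clause $\ell_1\vee\ell_2\vee\ell_3$ can then be written as $(\bar\ell_1\to\ell_2)\vee(\T\to\ell_3)$.
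\end{proof}

\subsection{The graph $G(\psi)$ and its preferences}

Let $\psi$ be a formula. For each variable $x$ take a path $a'_x,b_x,a_x,b'_x$. We call $a_x,b_x$ its \emph{inner} nodes and $a'_x,b'_x$ its \emph{outer} nodes. For each clause $c=(p\to q)\vee(r\to s)$ take a cycle of \emph{clause nodes} $c_1,c_2,c_3,c_4$, with indices modulo $4$. The following lists, best choice first, define the edges of $G(\psi)$ and the preferences:
\[
\begin{array}{r@{\ :\ \ }l@{\qquad\quad}r@{\ :\ \ }l@{\qquad\quad}r@{\ :\ \ }l}
a_x & b_x,\ *,\ b'_x & a'_x & b_x,\ * & c_i\ (i\text{ odd}) & c_{i+1},\ b_r,\ c_{i-1},\ b'_q\\[3pt]
b_x & a_x,\ *,\ a'_x & b'_x & a_x,\ * & c_i\ (i\text{ even}) & c_{i+1},\ a_p,\ c_{i-1},\ a'_s.
\end{array}
\]
Here $*$ stands for the clause nodes that list the node in question, in any order. An edge between a cycle and a path is a \emph{link}. The graph is simple and bipartite, with the nodes $a_x,a'_x,c_1,c_3$ on one side. Adding to $\psi$ the tautology $(x\to x)\vee(y\to y)$ for all pairs of variables makes the graph connected, and we always assume that this has been done.

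A matching is \emph{regular} if it has no link and takes one of the following two forms on each path and on each cycle:
\[
\begin{array}{l@{\qquad}ll@{\qquad}ll}
\text{path of }x: & \{a_xb_x\} & \text{(sets $x=0$),} & \{a'_xb_x,\ a_xb'_x\} & \text{(sets $x=1$);}\\[3pt]
\text{cycle of }c: & \{c_1c_2,\ c_3c_4\} & \text{(selects $p\to q$),} & \{c_2c_3,\ c_4c_1\} & \text{(selects $r\to s$).}
\end{array}
\]
So a regular matching is the same thing as an assignment together with a selection of one implication in each clause.

\begin{lemma}\label{lem:key}
A matching of $G(\psi)$ is popular if and only if it is regular and all the implications it selects are true. In particular, the assignments set by popular matchings are exactly those that satisfy $\psi$.
\end{lemma}

The next three subsections prove this lemma.

\subsection{From satisfying assignments to popular matchings}\label{sec:forward}

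Let $M$ be regular, with all selected implications true. We give a witness for $M$. On the path of $x$, let $\alpha=x$ at the inner nodes and $\alpha=-x$ at the outer nodes. On the cycle of $c$, let
\[
(\alpha(c_1),\alpha(c_2),\alpha(c_3),\alpha(c_4))=
\begin{cases}
(-p,\,p,\,-p,\,p)&\text{if $p\to q$ is selected,}\\
(r,\,-r,\,r,\,-r)&\text{if $r\to s$ is selected.}
\end{cases}
\]
These values sum to $0$. They are at least $-1$ and vanish on exposed nodes, so no node has negative slack.

All path and cycle edges have slack $0$. Indeed, on the edge $a_xb_x$, both the $\alpha$-values and the votes add up to $2x$. On each of the others the $\alpha$-values cancel, and the votes are either $0,0$ or $1,-1$.

It remains to check the links. An inner node of $x$ prefers a clause node to its partner exactly when $x=1$, and an outer node does so exactly when $x=0$. Hence the contribution $\sigma$ to the slack of a link is
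\[x-(2x-1)=1-x\ \text{ at an inner node},\qquad -x-(1-2x)=x-1\ \text{ at an outer node}.\]
A clause node $c_i$ votes $1$ on a link if the link is its second choice and its partner is $c_{i-1}$, and votes $-1$ otherwise. The slacks are therefore as follows, with the contribution of $c_i$ written first:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{link} & p\to q\text{ selected} & r\to s\text{ selected}\\ \hline
c_ib'_q\ \ (i\text{ odd}) & (1-p)+(q-1)=q-p & (1+r)+(q-1)=q+r\\
c_ia_p\ \ (i\text{ even}) & (p-1)+(1-p)=0 & (1-r)+(1-p)=2-p-r\\
c_ib_r\ \ (i\text{ odd}) & (1-p)+(1-r)=2-p-r & (r-1)+(1-r)=0\\
c_ia'_s\ \ (i\text{ even}) & (1+p)+(s-1)=p+s & (1-r)+(s-1)=s-r
\end{array}
\end{equation}
The only entries that could be negative are $q-p$ and $s-r$, and each occurs only when its implication is selected, hence true. So $\alpha$ is a witness, and $M$ is popular by Lemma~\ref{lem:witness}.

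\subsection{Every popular matching is regular}

Under a constant assignment all implications are true, so Section~\ref{sec:forward} provides a witness for every selection. Each row of~\eqref{eq:table} has an entry that equals $2$ under a constant assignment: take all variables $0$ in the two middle rows, and all variables $1$ in the other two. By Lemma~\ref{lem:witness}, no popular matching contains a link.

When all variables are $0$ the witness is zero, so inner nodes and clause nodes have slack $1$. By Lemma~\ref{lem:witness} again, every popular matching covers them. A matching that covers these nodes without using links is regular.

\subsection{From popular matchings to satisfying assignments}

Let $M$ be popular, hence regular, and suppose that it selects $p\to q$ in a clause $c$ while $p=1$ and $q=0$. Then $c_1c_2,\,a_pb'_p\in M$ and $b'_q$ is exposed (Figure~\ref{fig:exchange}). Replace these two edges by $b'_qc_1$ and $c_2a_p$. The three nodes $b'_q,c_2,a_p$ gain, and only $c_1$ and $b'_p$ lose. This contradicts popularity.

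Symmetrically, if $M$ selects $r\to s$ while $r=1$ and $s=0$, then replacing $c_2c_3,\,b_ra'_r$ by $a'_sc_2,\,c_3b_r$ wins by three votes to two. So all selected implications are true, which completes the proof of Lemma~\ref{lem:key}.\qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},m/.style={line width=2pt}]
\node[v,label=above:{$a'_q$}] (q1) at (-1.4,1.2) {};
\node[v,label=below:{$b_q$}] (q2) at (-1.4,0) {};
\node[v,label=below:{$a_q$}] (q3) at (0,0) {};
\node[v,label=above:{$b'_q$}] (q4) at (0,1.2) {};
\node[v,label=above:{$c_1$}] (c1) at (2,1.2) {};
\node[v,label=above:{$c_2$}] (c2) at (3.4,1.2) {};
\node[v,label=below:{$c_3$}] (c3) at (3.4,0) {};
\node[v,label=below:{$c_4$}] (c4) at (2,0) {};
\node[v,label=below:{$a'_p$}] (p1) at (6.8,0) {};
\node[v,label=below:{$b_p$}] (p2) at (5.4,0) {};
\node[v,label=above:{$a_p$}] (p3) at (5.4,1.2) {};
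\node[v,label=above:{$b'_p$}] (p4) at (6.8,1.2) {};
\draw (q1)--(q2) (q3)--(q4) (c2)--(c3) (c4)--(c1) (p2)--(p3);
\draw[m] (q2)--(q3) (c1)--(c2) (c3)--(c4) (p1)--(p2) (p3)--(p4);
\draw[dashed] (q4)--(c1) (c2)--(p3);
\end{tikzpicture}
\caption{A regular matching (bold) that selects $p\to q$ with $q=0$ (left) and $p=1$ (right). Switching to the dashed links gives a more popular matching. The other six links of the clause are not drawn.}
\label{fig:exchange}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
We start with the polynomial cases. By Lemma~\ref{lem:nodes} and Theorem~\ref{thm:known}(i), it suffices to test one stable matching if there are only forbidden nodes, and one dominant matching if there are only forced nodes. The case of one forced edge is Theorem~\ref{thm:known}(ii). A popular matching is maximal, so it avoids an edge $e$ exactly when it contains another edge that meets $e$. The case of one forbidden edge is thus solved by forcing each such edge in turn.

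The remaining cases are in NP by Theorem~\ref{thm:known}(iii). For hardness, note that in a regular matching a single element prescribes the value of a variable:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & \text{forced edge} & \text{forbidden edge} & \text{node}\\ \hline
x=0 & a_xb_x\in F^{in} & a_xb'_x\in F^{out} & b'_x\in U^{out}\\
x=1 & a_xb'_x\in F^{in} & a_xb_x\in F^{out} & b'_x\in U^{in}
\end{array}
\]
We have $k\ge2$ elements to place. Either one of them is an edge, or they include both a forced and a forbidden node. In both cases, one element can prescribe the value $1$ and a different one the value $0$.

Take $\psi$ as in Lemma~\ref{lem:sat}, and use these two elements to prescribe $\T=1$ and $\F=0$ in $G(\psi)$. Use the other elements to prescribe values of $k-2$ new variables, one each, which occur only in tautologies. The $k$ elements lie on disjoint paths, so this is a valid instance of \texttt{pmffe}. By Lemma~\ref{lem:key}, it has a solution if and only if $\psi$ has a satisfying assignment with $\T=1$ and $\F=0$.
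\end{proof}

\section{Consequences of the reduction}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Take $\psi$ as in Lemma~\ref{lem:sat}. Give weight $1$ to the edges $a_\T b'_\T$ and $a_\F b_\F$ of $G(\psi)$, and weight $0$ to the rest. By Lemma~\ref{lem:key}, the optimum of \texttt{mwp} is $2$ on yes-instances and at most $1$ on no-instances. If the two edges of weight $1$ are instead $a_\T b_\T$ and $a_\F b'_\F$, the optimum of \texttt{miwp} is $0$ exactly on yes-instances. This proves the hardness statements.

The approximation algorithm is that of~\cite{FPZ}. Cseh and Kavitha~\cite{CK} showed that every popular matching is contained in the union of a stable matching and a dominant matching. A maximum weight stable matching~\cite{Rot} and a maximum weight dominant matching~\cite{CK} can be found in polynomial time. As weights are nonnegative, the heavier of the two has at least half the optimal weight.
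\end{proof}

The same instance gives a theorem of~\cite{FKPZ} that, as noted in~\cite{CFKP}, does not follow from the reduction of the latter paper.

\begin{corollary}
It is NP-hard to decide whether some popular matching has neither minimum nor maximum size among popular matchings.
\end{corollary}

\begin{proof}
Take $\psi$ as in Lemma~\ref{lem:sat}, and add the clauses $(x\to\T)\vee(x\to\T)$ and $(\F\to x)\vee(\F\to x)$ for every variable $x$. They hold whenever $\T=1$ and $\F=0$, and they force these two values in every nonconstant satisfying assignment. The size of a regular matching is a constant plus the number of true variables, and both constant assignments satisfy the formula. So, by Lemma~\ref{lem:key}, a popular matching of intermediate size exists exactly on yes-instances.
\end{proof}

Our instance does not replace the earlier ones for every purpose. Since $V(M)$ determines the assignment, it does not give the further result of~\cite{FPZ} that prescribing the whole set $V(M)$ is NP-hard.

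\begin{thebibliography}{99}

\bibitem{BIM} P.~Bir\'o, R.~W.~Irving, and D.~F.~Manlove. Popular matchings in the marriage and roommates problems. In \emph{Proc.\ CIAC}, 97--108, 2010.

\bibitem{CFKP} \'A.~Cseh, Y.~Faenza, T.~Kavitha, and V.~Powers. Understanding popular matchings via stable matchings. \emph{SIAM J.\ Discrete Math.} 36, 2022. arXiv:1811.06897.

\bibitem{CK} \'A.~Cseh and T.~Kavitha. Popular edges and dominant matchings. \emph{Math.\ Program.} 172:209--229, 2018. arXiv:1508.00614.

\bibitem{FKPZ} Y.~Faenza, T.~Kavitha, V.~Powers, and X.~Zhang. Popular matchings and limits to tractability. In \emph{Proc.\ SODA}, 2019. arXiv:1805.11473.

\bibitem{FPZ} Y.~Faenza, V.~Powers, and X.~Zhang. Two-sided popular matchings in bipartite graphs with forbidden/forced elements and weights. arXiv:1803.01478, 2018.

\bibitem{GS} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{Amer.\ Math.\ Monthly} 69:9--15, 1962.

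\bibitem{Gar} P.~G\"ardenfors. Match making: assignments based on bilateral preferences. \emph{Behavioral Science} 20:166--173, 1975.

\bibitem{HYKY} M.~Hirakawa, Y.~Yamauchi, S.~Kijima, and M.~Yamashita. On the structure of popular matchings in the stable marriage problem: who can join a popular matching? In \emph{MATCH-UP}, 2015.

\bibitem{HK} C.-C.~Huang and T.~Kavitha. Popular matchings in the stable marriage problem. \emph{Inform.\ and Comput.} 222:180--194, 2013.

\bibitem{Kav14} T.~Kavitha. A size-popularity tradeoff in the stable marriage problem. \emph{SIAM J.\ Comput.} 43:52--71, 2014.

\bibitem{Kav18} T.~Kavitha. Max-size popular matchings and extensions. arXiv:1802.07440, 2018.

\bibitem{KMN} T.~Kavitha, J.~Mestre, and M.~Nasre. Popular mixed matchings. \emph{Theoret.\ Comput.\ Sci.} 412:2679--2690, 2011.

\bibitem{Rot} U.~G.~Rothblum. Characterization of stable matchings as extreme points of a polytope. \emph{Math.\ Program.} 54:57--67, 1992.

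\bibitem{Sch} A.~Schaerf. On the complexity of the instance checking problem in concept languages with existential quantification. \emph{J.\ Intell.\ Inf.\ Syst.} 2:265--278, 1993.

\bibitem{SC} I.~Schlotter and \'A.~Cseh. Maximum-utility popular matchings with bounded instability. arXiv:2205.02189, 2022.

\end{thebibliography}

\end{document}
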